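\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\EE}{\mathbb E}
\newcommand{\eps}{\varepsilon}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\bH}{\mathbf H}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\sfl}{\operatorname{sf}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Berry--Mondragon boundary conditions from the honeycomb lattice
and Aharonov--Bohm pair creation in graphene flakes with rough edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the tight-binding Hamiltonian of a large graphene flake of
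arbitrary smooth shape with holes. Its edges are atomically sharp, may
be randomly disordered, and carry on-site energies that open a gap. For
all but countably many orientations of the flake relative to the
lattice, we prove norm resolvent convergence to the direct sum of two
Dirac operators with nonrandom Berry--Mondragon boundary conditions. In
particular, the two valleys decouple. For these flakes, we deduce the
conjecture of Katsnelson and Nazaikinskii that the Aharonov--Bohm
spectral flow survives on the lattice. We also show that this flow is
the net number of electrons created in a valley by the actual time
evolution, at any switching speed.
\end{abstract}

\section{Introduction}

A magnetic flux confined to a hole in a conductor moves the electron
levels even though the electrons never meet the field \cite{AB}. Once
the flux has grown by a whole number of quanta, the spectrum is back
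where it started. The spectrum of a Dirac operator is unbounded in both
directions, so it may have slid along itself in the process. Levels then
pass through the Fermi energy, and one expects electron--hole pairs to
appear. Graphene is the natural place to look for this effect. However,
a graphene flake is a finite lattice with an edge, and the Dirac
operator only approximates it. The purpose of this paper is to establish
the effect in the lattice model.

\medskip

Let $X\subset\R^2$ be a bounded connected domain with smooth boundary
$Y=Y_1\cup\dots\cup Y_m$. We identify the inward unit normal $n$ with
the complex number $n_1+in_2$. The Dirac operator with the boundary
condition of Berry and Mondragon \cite{BM} is
\begin{equation}\label{BM}
 D=-i(\sigma_1\partial_1+\sigma_2\partial_2)\ \text{ in }X,
 \qquad -in\,u_1=Bu_2\ \text{ on }Y,
\end{equation}
where the $\sigma_k$ are the Pauli matrices and $B$ is a real function
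of constant sign $s_j=\pm1$ on each $Y_j$. We denote this operator by
$D_B$. Let $\mu$ be a smooth function near $\overline X$ with $|\mu|=1$,
and set
\[
 A=-i\mu^{-1}\nabla\mu,\qquad D_B(\alpha)=D_B+\alpha\,\sigma\cdot A .
\]
As $\alpha$ runs from $0$ to $1$, whole numbers of flux quanta are
threaded through the holes, and $D_B(1)=\mu^{-1}D_B\mu$. Prokhorova
\cite{Pr1} found the spectral flow of this family, for smooth $B$, up to
an integer factor, and Katsnelson and Nazaikinskii \cite{KN1} proved
that the factor is one. The result is\footnote{The family in
\cite[Theorem~1]{Pr1} ends at $\mu D_B\mu^{-1}$, and the components with
$B<0$ are counted there. This is equivalent to \eqref{w}, because the
total winding number of $\mu$ is zero. The formula in the 2012 preprint
of \cite{KN1} is printed with the opposite overall sign. The sign used
here also agrees with the direct computation \eqref{cross} below.}
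\begin{equation}\label{w}
 \sfl\{D_B(\alpha)\}=w,\qquad
 w:=\sum_{j:\,s_j=1}\frac1{2\pi i}\oint_{Y_j}\frac{d\mu}{\mu},
\end{equation}
where each $Y_j$ is traversed with $X$ on the left. The continuum theory
has since been extended considerably \cite{GL,Pr2,Iv}.

Two difficulties separate \eqref{w} from a real flake. First, the
lattice Hamiltonian is a finite matrix, so its total spectral flow
vanishes. Only a flow in each of the two valleys can be nonzero. Second,
a sharp edge can transfer momentum from one valley to the other, so that
\eqref{BM} is an assumption. In \cite{KN1} it is justified on physical
grounds for a gap that opens smoothly near the edge. Katsnelson and
Nazaikinskii returned to the problem in \cite{KN2}. They introduced a
\emph{partial} spectral flow and computed it for a tube with perfect
zigzag ends, whose Hamiltonian can be diagonalized explicitly. They
conjectured that the same picture holds for a flake with several holes.

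We prove this for all edges that open a gap in the sense of
Definition~\ref{def-edge}. No smoothness on the atomic scale is needed.
In the simplest example, one keeps the sites of a honeycomb lattice of
spacing $\eps$ that lie in $X$. Each atom that has lost a neighbor near
$Y_j$ receives the on-site energy $s_jV_0$ on one sublattice and
$-s_jV_0$ on the other, where $V_0>0$ is any fixed fraction or multiple
of the hopping energy. The definition also allows random vacancies,
random impurities, and modified bonds in a layer of finite atomic width.

Call a direction \emph{irrational} if it is not parallel to a nonzero
vector of the reciprocal lattice. Throughout the paper we assume that
\begin{equation}\label{irr}
 n(y)\ \text{is irrational for almost every }y\in Y .
\end{equation}
This always holds if $Y$ is real analytic. For any smooth $Y$, it holds
after a rotation through any angle outside a countable set, because the
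distribution of $n(y)$ has at most countably many atoms.

Measure energy and time in the units of the Dirac operator. Fill all
levels below a Fermi energy $E$, switch on the flux during a time $T$,
and let $N_\eps(T)$ be the expected number of electron--hole pairs at
the end. (Precise definitions are given in Section~3; spin is ignored.)

\begin{theorem}\label{t1}
Let the edge $Y_j$ be gapped with sign $s_j$, $j=1,\dots,m$, and let $E$
lie outside a certain discrete set. Then, for every $T>0$, the number
$N_\eps(T)$ converges in probability as $\eps\to0$ to a nonrandom limit
\[
 N(T)\ge|w| .
\]
If $X$ has exactly one hole, or if all the $s_j$ are equal, then
$\lim_{T\to\infty}N(T)=|w|$ for all such $E$ sufficiently close to zero.
\end{theorem}

Theorem~\ref{t1} rests on Theorem~\ref{t2}, which derives the boundary
condition \eqref{BM} from the lattice. The low-energy limit is the
direct sum of $D_B$ and its time reverse. The coefficient $B$ is
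nonrandom, depends on the boundary point only through the type of the
edge and the normal, and has the sign $s_j$.

We know of no earlier proof of such a limit for a curved or disordered
lattice edge. Akhmerov and Beenakker \cite{AkB} derived boundary
conditions for straight periodic edges, including a zigzag edge with a
staggered potential; our edges are modeled on that example. Armchair
polygons are treated in a formal scaling limit in \cite{BSVV}. In
\cite{SV,BCLS}, the case $B=1$ is obtained from a \emph{continuum} Dirac
operator with a large exterior mass. Edge states have been analyzed for
straight rational terminations \cite{FFW} and for incommensurate line
defects \cite{AW}. The analytic treatment of edge disorder in
\cite{WRAH} takes a single-valley boundary condition as its starting
point.

Our proof has two main ingredients. The sign condition at the edge gives
a bound for the wave function on the edge atoms, and a Fourier estimate
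of Agmon--H\"ormander type \cite{AH} turns this bound into compactness.
The limit is then identified by means of a half-plane problem. We show
that every solution of moderate growth which is a stationary modulation
of one valley tends to a constant in mean square. No Diophantine
condition is needed for this. We borrow two-scale convergence
\cite{Al,BMW} from homogenization theory, as well as the idea of
attaching a quasiperiodic boundary layer to each irrational normal
\cite{GM}. The link between particle creation and an index is known in
other settings \cite{BS,DR}. Here it has to be combined with an
estimate, uniform in $\eps$, for the whole Fermi sea.

\section{Tight-Binding Model}

Let $e_0=(0,-1)$, $e_1=(\sqrt3/2,1/2)$, and $e_2=(-\sqrt3/2,1/2)$. Let
$\LL$ be the lattice generated by $e_1-e_0$ and $e_2-e_0$, with cell
area $v_0$ and reciprocal lattice $\LL^*$. The \emph{sites} are the
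points of $\LL\cup(\LL+e_0)$, and sites at distance $1$ are neighbors.
Put $\Gamma=1$ on $\LL$ and $\Gamma=-1$ on $\LL+e_0$. We group the sites
$a$ and $a+e_0$ into the \emph{cell} $a\in\LL$. A wave function is then
a map $\psi\colon\LL\to\C^2$, and $\Gamma=\sigma_3$. We use the norm
$\|\psi\|^2=\eps^2v_0\sum_a|\psi(a)|^2$. Inner products are antilinear
in the first argument.

The perfect sheet has the Hamiltonian $H_0$ with hopping amplitude $2/3$
between neighbors. Thus $H_0\psi(a)=\sum_bh^0_b\psi(a+b)$, with symbol
\[
 h(p)=\sum_bh_b^0e^{ip\cdot b}=
 \begin{pmatrix}0&\eta(p)\\ \overline{\eta(p)}&0\end{pmatrix},
 \qquad \eta(p)=\frac23\sum_{k=0}^2e^{ip\cdot(e_k-e_0)} .
\]
The zeros of $\eta$ are the Dirac points $\pm K+\LL^*$, where
$K=(-4\pi/(3\sqrt3),0)$. If $\rho(p)$ is the distance from $p$ to this
set, then
\begin{equation}\label{cone}
 3K\in\LL^*,\qquad h(K+q)=\sigma\cdot q+O(|q|^2),\qquad
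 |\eta(p)|\ge c\rho(p).
\end{equation}

To describe disorder, attach to the sites independent identically
distributed \emph{marks} $\omega_x$ with values in a finite set. Let
$\Omega$ be the resulting probability space, and put
$(\theta_a\omega)_x=\omega_{x+a}$ for $a\in\LL$. A one-point set of
marks gives a nonrandom edge.

\begin{definition}\label{def-edge}
An \emph{edge type} consists of a finite set of \emph{species},
including \emph{carbon} and \emph{vacancy}, and the following rules.
\begin{itemize}\itemsep0pt
\item The species of a site $x$ is a function of $\Gamma(x)$, of
$\omega_x$, and of a real \emph{depth} $t$. It is piecewise constant in
$t$ with finitely many jumps. It is carbon for large positive $t$ and
vacancy for large negative $t$. Sites that are not vacancies are called
\emph{atoms}.
\item The real hopping amplitude of a bond is determined by the species
of its ends. It is $2/3$ if both are carbon and $0$ if one is a vacancy.
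\item The real on-site energy $V(x)$ is determined by $\Gamma(x)$ and
the species of $x$ and of its three neighbors. It is zero if $x$ is a
vacancy or if all four sites are carbon.
\end{itemize}
The edge is \emph{gapped with sign} $s=\pm1$ if every atom $x$, in every
configuration, satisfies
\[
 s\,\Gamma(x)V(x)\ge0,
\]
with strict inequality whenever one of the three bonds at $x$ has
amplitude different from $2/3$.
\end{definition}

The boundary rule used for the tube in \cite{KN2} also amounts to an
on-site energy on the outermost atoms. It satisfies this sign condition,
with opposite signs at the two ends.

Fix a gapped edge type of sign $s_j$ for each $Y_j$. Let $d$ be the
signed distance to $Y$, positive in $X$. Place the site $x$ at $\eps x$,
give it the depth $d(\eps x)/\eps$, and use the $j$th edge type near
$Y_j$. For small $\eps$, this defines a real symmetric operator $H_\eps$
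and the projection $\varpi_\eps$ onto the atoms, with
$H_\eps=\varpi_\eps H_\eps\varpi_\eps$. The magnetic Hamiltonian
$H_\eps(\alpha)$ is obtained by multiplying the $(x,x')$ entry by
$\exp(i\alpha\int_{\eps x}^{\eps x'}A\cdot dl)$. In particular,
$H_\eps(1)=\mu^{-1}H_\eps\mu$.

We separate the valleys by an exact isometry. Let $Z_\pm$ be the set of
momenta closer to $\pm K$ than to any other Dirac point. Then
$Z_+\cup Z_-$ is a fundamental domain for $\LL^*$, up to a null set, and
$Z_-=-Z_+$. Put $\widehat\psi(p)=\sum_a\psi(a)e^{-ip\cdot a}$, and let
$\psi_\pm$ be the function on $\R^2$ whose Fourier transform is
$\eps^2v_0\widehat\psi(\pm K+\eps q)$ for $\pm K+\eps q\in Z_\pm$ and
zero elsewhere. The map $I_\eps\psi=(\psi_+,\psi_-)$ is an isometry into
\[
 \cH=L^2(\R^2,\C^2)\oplus L^2(\R^2,\C^2),
\]
and $\psi(a)=\sum_\pm e^{\pm iK\cdot a}\psi_\pm(\eps a)$. The
\emph{valley projections} $\Pi_\pm$ are the projections onto the two
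summands. Finally, set
\[
 L_\eps(\alpha)=\eps^{-1}I_\eps H_\eps(\alpha)I_\eps^*
 \quad\text{on the range $\cH_\eps$ of }I_\eps\varpi_\eps .
\]
Functions of an operator acting in a subspace of $\cH$ are always
extended by zero to the orthogonal complement.

\section{Main Results}

The coefficient $B$ produced by the lattice is known only to be
measurable, so we first define $D_B$ in that generality. Write
$\sigma_n=\sigma\cdot n$. Let $W$ be the space of $u\in L^2(X,\C^2)$
such that $Du\in L^2(X,\C^2)$ and
\begin{equation}\label{trace}
 D(1_Xu)=1_XDu-i\sigma_n(\gamma u)\,\delta_Y\quad\text{in }\R^2
\end{equation}
for some $\gamma u\in L^2(Y,\C^2)$, where $\delta_Y$ is arc length on
$Y$. It is a Banach space with the norm $\|u\|+\|Du\|+\|\gamma u\|$. We
write $u$ for the trace $\gamma u$ in boundary terms.

\begin{proposition}\label{p1}
Let $B$ be measurable, with $0<c\le s_jB\le C$ on $Y_j$. Then the
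restriction $D_B$ of $D$ to the $u\in W$ satisfying the boundary
condition \eqref{BM} is self-adjoint and has compact resolvent, and
\eqref{w} holds.
\end{proposition}

For an operator $S$, put $\overline Su=\overline{S\bar u}$. On
$\cH_X=L^2(X,\C^2)\oplus L^2(X,\C^2)\subset\cH$, consider
\[
 L(\alpha)=D_B(\alpha)\oplus\overline{D_B(-\alpha)} .
\]
Its two summands have spectral flows $w$ and $-w$. Our main theorem is
the following.

\begin{theorem}\label{t2}
Each gapped edge type of sign $s$ determines a nonrandom function
$\beta$ on the irrational directions, with $0<c\le s\beta\le C$, such
that the following holds. For every flake satisfying \eqref{irr}, the
function $B(y)=\beta_j(n(y))$, $y\in Y_j$, is measurable, and
\[
 \sup_{0\le\alpha\le1}\bigl\|g(L_\eps(\alpha))-g(L(\alpha))\bigr\|
 \longrightarrow0\quad\text{in probability as }\eps\to0
\]
for every continuous function $g$ on $\R$ vanishing at infinity. In
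particular, the resolvents converge in norm.
\end{theorem}

The function $\beta$ is characterized in Lemma~\ref{l2}. From now on,
$B$ is the function given by this theorem.

Next, consider a family of self-adjoint operators with discrete spectra
and isospectral ends. A partition $0=\alpha_0<\dots<\alpha_{k+1}=1$ with
levels $\gamma_1,\dots,\gamma_{k+1}$ is \emph{admissible} if
$\gamma_{k+1}=\gamma_1$ and $\gamma_l$ lies outside the spectrum for
$\alpha\in[\alpha_{l-1},\alpha_l]$. Let $P_l$ be the spectral projection
at $\alpha_l$ for the interval between $\gamma_l$ and $\gamma_{l+1}$.
The spectral flow is
\begin{equation}\label{sfdef}
 \sum_{l=1}^k m_l\operatorname{sign}(\gamma_l-\gamma_{l+1}),
 \qquad m_l=\operatorname{rank}P_l .
\end{equation}
Following \cite{KN2}, the partial spectral flow $\sfl_\pm$ is given by
the same sum, with $m_l$ now the positive index of inertia of the form
$\ip{\psi}{(2\Pi_\pm-1)\psi}$ on the range of $P_l$.

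\begin{theorem}\label{t3}
\textup{(a)} Fix any partition and levels admissible for $L(\alpha)$.
With probability tending to one, they are admissible for
$L_\eps(\alpha)$ and give
\[
 \sfl_\pm\{L_\eps(\alpha)\}=\pm w .
\]
The commutators of $\Pi_\pm$ with the spectral projections involved tend
to zero in norm, in probability.

\textup{(b)} Let $w\ne0$, and let $E$ lie outside a certain locally
finite set. With probability tending to one, an eigenvalue of
$L_\eps(\alpha)$ crosses $E$ as $\alpha$ runs from $0$ to $1$.
\end{theorem}

This is the form in which we prove the conjecture of \cite{KN2}. For the
tube, the commutators are small for \emph{all} intervals near zero, a
property called tameness in \cite{KN2}. We do not claim it here. An
interval may split two nearly equal levels from opposite valleys, and
arbitrarily weak scattering can mix such levels.

We turn to the dynamics. Fix $E\notin\Spec D_B$ and a smooth function
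$\alpha(\tau)$ equal to $0$ for $\tau\le0$ and to $1$ for $\tau\ge1$,
with $\alpha'>0$ on $(0,1)$. Let $\cU_\eps$ be the propagator from
$\tau=0$ to $\tau=T$ of
\[
 i\,\partial_\tau\psi=L_\eps(\alpha(\tau/T))\psi .
\]
For $k=0,1$, let $P^<_{\eps,k}$ and $P^>_{\eps,k}$ be the spectral
projections of $L_\eps(k)$ for $(-\infty,E)$ and $[E,\infty)$. For
noninteracting electrons starting from the Fermi sea, the expected
numbers of electrons and holes created in the valley $\pm$ are
\[
 e_\eps^\pm=\|\Pi_\pm P^>_{\eps,1}\cU_\eps P^<_{\eps,0}\|_{\HS}^2,
 \qquad
 h_\eps^\pm=\|\Pi_\pm P^<_{\eps,1}\cU_\eps P^>_{\eps,0}\|_{\HS}^2 ,
\]
where $\HS$ denotes the Hilbert--Schmidt norm. Since $P^<_{\eps,0}$ and
$P^<_{\eps,1}$ have the same finite rank, the number of pairs is
$N_\eps(T)=e_\eps^++e_\eps^-=h_\eps^++h_\eps^-$.

Put $\nabla^\perp=(-\partial_2,\partial_1)$. There is a harmonic
function $\zeta$ on $X$, constant on each $Y_j$, such that
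$A-\nabla^\perp\zeta$ is a gradient. It is unique up to an additive
constant. (The map from boundary values modulo constants to periods is
injective by the energy identity, and hence bijective.) We call the flux
\emph{monotone} if the constant can be chosen so that the numbers
$s_j\zeta|_{Y_j}$ are all positive or all negative.

\begin{theorem}\label{t4}
\textup{(a)} For every $T>0$, the numbers $e_\eps^\pm$ and $h_\eps^\pm$
converge in probability to finite nonrandom limits, and
\[
 e^\pm-h^\pm=\pm w .
\]
\textup{(b)} As $T\to\infty$, the number $N(T)=e^++e^-$ tends to the
number of analytic eigenvalue branches of $L(\alpha)$, counted with
multiplicity, that start below $E$ and end above $E$. If the flux is
monotone and $|E|$ is sufficiently small, then this number is $|w|$.
\end{theorem}

\section{Proof of the Main Assertions}

Constants denoted by $c$ and $C$ do not depend on $\eps$ or $\omega$.

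\begin{proof}[Proof of Proposition~\ref{p1}]
Convolve \eqref{trace} with the fundamental solution of $D$, which is a
matrix Cauchy kernel. This writes $u\in W$ as the sum of a function in
$H^1(X)$, of norm at most $C\|Du\|$, and a Cauchy integral with density
$-i\sigma_n\gamma u$. We use three classical facts about the Cauchy
integral on a smooth curve. It is compact from $L^2(Y)$ to $L^2(X)$; it
takes smooth densities to functions smooth on $\overline X$; and its
boundary values are bounded in $L^2(Y)$ by the $L^2$ norm of the
density. The first fact shows that $W\subset L^2(X)$ is compact.
Approximating the density by smooth ones shows that $H^1(X)$ is dense in
$W$. Hence Green's formula
\begin{equation}\label{green}
 \ip{Du}{v}-\ip{u}{Dv}=-i\int_Y\ip{u}{\sigma_nv}
\end{equation}
holds on $W$, and $D_B$ is symmetric. Taking $v=\varphi\sigma_3u$ with
real $\varphi\in C^\infty(\overline X)$ gives, for every $\alpha$,
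\begin{equation}\label{rellich}
 2\operatorname{Re}\ip{(D+\alpha\sigma\cdot A)u}{\varphi\sigma_3u}
 +\ip{u}{(\sigma\cdot\nabla^\perp\varphi)u}
 =2\int_Y\varphi\operatorname{Im}(nu_1\bar u_2).
\end{equation}

Let $z=\pm i$, $u\in W$, $g=-inu_1-Bu_2\in L^2(Y)$, and
$M=\|(D-z)u\|+\|g\|$. Then $nu_1\bar u_2=i(B|u_2|^2+g\bar u_2)$.
Formula \eqref{rellich}, with $\alpha=0$ and $\varphi=s_j$ on $Y_j$,
yields $\|\gamma u\|\le C(\|u\|+M)$. Formula \eqref{green} with $v=u$
yields $\|u\|^2\le M(\|u\|+\|\gamma u\|)$. Thus $\|u\|_W\le CM$, and the
map
\begin{equation}\label{bvp}
 W\to L^2(X,\C^2)\oplus L^2(Y),\qquad
 u\mapsto\bigl((D-z)u,\,-inu_1-Bu_2\bigr),
\end{equation}
is bounded below, uniformly along the segment $B_r=(1-r)s_j+rB$,
$0\le r\le1$.

For $r=0$, the problem is self-adjoint on $H^1$ \cite{BFSV}, so the
range of \eqref{bvp} contains all pairs with smooth $g$. The range is
closed, and so the map is onto. By the method of continuity, \eqref{bvp}
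is an isomorphism for all $r$, and its inverse is norm continuous in
$r$. Therefore the operators $D_{B_r}$ are self-adjoint with compact,
norm continuous resolvents. The ends of each family $D_{B_r}(\alpha)$
are conjugate by $\mu$. Homotopy invariance of the spectral flow
\cite{BLP} now reduces \eqref{w} to the known case $r=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2}]
\textbf{a.} We first state three lemmas. Fix $R$ so large that cells of
depth greater than $R$ have the coefficients of $H_0$, while cells of
depth less than $-R$ contain no atoms and are adjacent to none. Below,
functions of $p$ act as Fourier multipliers.

\begin{lemma}\label{l1}
Let $\eps$ be small, $\psi=\varpi_\eps\psi$, and
$M=\|\psi\|+\eps^{-1}\|H_\eps\psi\|$. Then
\begin{align}
 \|(H_0-H_\eps)\psi\|^2&\le C\eps M^2,\label{est1}\\
 \|1_{\{\rho(p)>\eps r\}}\psi\|^2&\le CM^2/r\qquad(r\ge1),\label{est2}\\
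 \|1_{\{d(\eps a)\le\eps\ell\}}\psi\|^2&\le C\eps\ell M^2
 \qquad(\ell\ge1,\ \eps\le\eps_0(\ell)),\label{est3}
\end{align}
where $C$ is independent of $r$ and $\ell$.
\end{lemma}

The second lemma concerns a straight edge. Fix an edge type and a unit
vector $n$. Give the site $x$ the depth $t+n\cdot x$. Let
$h_b(t,\omega)$, $\varpi(t,\omega)$, and $V(t,\omega)$ be the $2\times2$
matrices describing, at the cell $0$, the coefficients of the resulting
Hamiltonian, the projection onto atoms, and the on-site energy. For
$U\colon\R\times\Omega\to\C^2$, put
\[
 (S_bU)(t,\omega)=e^{iK\cdot b}U(t+n\cdot b,\theta_b\omega),\qquad
 \bH=\sum_bh_bS_b,\qquad \bH_0=\sum_bh_b^0S_b .
\]
The $S_b$ form a unitary representation of $\LL$ in
$L^2(\R\times\Omega)$. The operator $\bH$ is symmetric because the
lattice Hamiltonian is. A \emph{boundary layer} is a function $U$ such
that
\begin{equation}\label{layer}
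 \varpi U=U,\qquad \bH U=0,\qquad
 \int_\R\frac{\EE|U(t)|^2}{1+t^2}\,dt<\infty .
\end{equation}
For such a function, $\bH_0U$ is supported in $|t|\le R$. We define the
\emph{boundary value} $u\in\C^2$ of $U$ by
\begin{equation}\label{bv}
 -i\sigma_nu=\int_\R\EE\,\bH_0U\,dt .
\end{equation}

\begin{lemma}\label{l2}
Let the edge be gapped with sign $s$, and let $n$ be irrational. The
boundary values form a subspace of dimension at most one. If it is
nonzero, it is given by $-inu_1=\beta(n)u_2$, where $\beta(n)$ is real
and $c\le s\beta(n)\le C$, with $c>0$ and $C$ independent of $n$.
\end{lemma}

If the subspace is zero, we put $\beta(n)=s$. We shall see that this
occurs only on a null subset of $Y$. For $x$ near $Y$, let $y(x)$ be the
nearest point of $Y$.

\begin{lemma}\label{l3}
If $\varphi$ is a bounded, compactly supported, Riemann integrable
function on $Y\times\R$, then
\[
 \eps v_0\sum_{a\in\LL}\varphi\bigl(y(\eps a),d(\eps a)/\eps\bigr)
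 \longrightarrow\int_Y\int_\R\varphi\,dt\,dy .
\]
\end{lemma}

We prove these lemmas after deducing the theorem from them.

\medskip

\textbf{b.} For a Schwartz function $\varphi$, put
$\varphi^\eps(a)=e^{iK\cdot a}\varphi(\eps a)$. Poisson summation and
Taylor's formula give
\begin{equation}\label{sample}
 I_\eps\varphi^\eps\to(\varphi,0),\qquad
 \|\eps^{-1}H_0\varphi^\eps-(D\varphi)^\eps\|=O(\eps).
\end{equation}
The conjugate statements hold in the other valley. Applying this to
functions compactly supported off $Y$, we see that
$I_\eps\varpi_\eps I_\eps^*\to1_X$ strongly, uniformly in $\omega$.

Let $z=\pm i$ and $f\in L^2(\R^2,\C^2)$, and set
\[
 f_\eps=\varpi_\eps I_\eps^*(f,0),\qquad
 \psi_\eps=(\eps^{-1}H_\eps-z)^{-1}f_\eps .
\]
Lemma~\ref{l1} applies to $\psi_\eps$ with $M\le3\|f\|$. From any
sequence $\eps\to0$, choose a subsequence along which the first
component of $\EE\,I_\eps\psi_\eps$ converges weakly. Its limit $u$
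vanishes outside $X$. Our aim in the next three steps is to identify
$u$.

\medskip

\textbf{c.} We pass to the limit near the edge. A \emph{test function}
is a finite sum $\Phi$ of products $\varphi(y,t)\xi(\omega)$, where
$\varphi$ is $\C^2$-valued and as in Lemma~\ref{l3}, and $\xi$ depends
on finitely many marks. Put
\[
 \Phi^\eps(a)=e^{iK\cdot a}\,
 \Phi\bigl(y(\eps a),d(\eps a)/\eps,\theta_a\omega\bigr).
\]
Since $\theta_a$ preserves probability, Lemma~\ref{l3} gives
$\eps^{-1}\EE\|\Phi^\eps\|^2\to\|\Phi\|^2$, where the last norm is that
of $L^2(Y\times\R\times\Omega)$. If $\Phi$ is supported in $t\le\ell$,
then \eqref{est3} yields
\[
 \limsup|\eps^{-1}\EE\ip{\Phi^\eps}{\psi_\eps}|
 \le C\ell^{1/2}\|f\|\,\|\Phi\| .
\]
By separability and a diagonal argument, there is a further subsequence
and a function $U(y,t,\omega)$ such that, for all test functions,
\begin{equation}\label{twoscale}
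 \eps^{-1}\EE\ip{\Phi^\eps}{\psi_\eps}\to\ip{\Phi}{U},\qquad
 \int_Y\int_{t\le\ell}\EE|U|^2\le C\ell\|f\|^2\quad(\ell\ge1).
\end{equation}

Let $\bH$, $\bH_0$, and $\varpi$ act at each $y\in Y_j$ with $n=n(y)$
and the $j$th edge type. They take test functions to test functions. We
claim that, for $\Phi$ continuous in $(y,t)$,
\begin{equation}\label{consistent}
 \eps^{-1}\EE\|H_\eps\Phi^\eps-(\bH\Phi)^\eps\|^2\to0 ,
\end{equation}
and likewise for the pairs $H_0,\bH_0$ and $\varpi_\eps,\varpi$. Indeed,
let the cell $a$ have bounded depth $t$, and let $y=y(\eps a)$. For
bounded $x$,
\[
 d(\eps(a+x))/\eps=t+n(y)\cdot x+O(\eps),\qquad
 y(\eps(a+x))=y+O(\eps).
\]
Thus the coefficients of $H_\eps$ at $a$ equal $h_b(t,\theta_a\omega)$,
unless one of finitely many numbers $t+n(y)\cdot x$ lies within
$O(\eps)$ of a jump of the species rule. By Lemma~\ref{l3}, there are
only $o(1/\eps)$ such cells. Together with the uniform continuity of
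$\Phi$, this proves \eqref{consistent}.

We have $H_\eps\psi_\eps=\eps(z\psi_\eps+f_\eps)$ and
$\|\Phi^\eps\|=O(\eps^{1/2})$. Hence \eqref{est3}, \eqref{twoscale}, and
\eqref{consistent} imply
\[
 \ip{\bH\Phi}{U}=\lim\eps^{-1}\EE\ip{H_\eps\Phi^\eps}{\psi_\eps}
 =\lim\EE\ip{\Phi^\eps}{z\psi_\eps+f_\eps}=0 .
\]
So $\bH U=0$, and in the same way $\varpi U=U$. The bound in
\eqref{twoscale} shows that $\EE|U|^2/(1+t^2)$ is integrable over
$Y\times\R$. Consequently, $U(y,\cdot,\cdot)$ is a boundary layer for
almost every $y$. Its boundary value $u_\partial(y)$ belongs to
$L^2(Y,\C^2)$ by \eqref{bv}.

\medskip

\textbf{d.} Put $F_\eps=(H_0-H_\eps)\psi_\eps$. This function is
supported in the cells of depth between $-R$ and $R$, and
\[
 \eps^{-1}H_0\psi_\eps=z\psi_\eps+f_\eps+\eps^{-1}F_\eps .
\]
Pair this equation with $\varphi^\eps$ and use \eqref{sample}:
\[
 \ip{D\varphi}{u}=\ip{\varphi}{zu+1_Xf}
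 +\lim\eps^{-1}\EE\ip{\varphi^\eps}{F_\eps}.
\]
Let $\Phi=\varphi(y)\kappa(t)$, where $\kappa$ is continuous, compactly
supported, and equal to $1$ on $[-R,R]$. On the support of $F_\eps$, the
difference $\varphi^\eps-\Phi^\eps$ has norm $O(\eps^{3/2})$. By
\eqref{est1}, we may therefore replace $\varphi^\eps$ by $\Phi^\eps$ in
the last term. By step~c, its limit is
\[
 \ip{(\bH_0-\bH)\Phi}{U}=\ip{\Phi}{\bH_0U}
 =\int_Y\ip{\varphi}{-i\sigma_nu_\partial}.
\]
Comparison with \eqref{trace} gives
\begin{equation}\label{limit}
 u\in W,\qquad (D-z)u=f\ \text{ in }X,\qquad \gamma u=u_\partial .
\end{equation}

\medskip

\textbf{e.} Consider all traces $u_\partial$ obtained in this way, for
all $f$, both values of $z$, and all subsequences. Choose a countable
subset dense among them in $L^2(Y)$, and let $Y_0$ be the measurable set
on which all its members vanish. Then every $u_\partial$ vanishes almost
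everywhere on $Y_0$. By Lemma~\ref{l2}, at almost every point of
$Y_j\setminus Y_0$ the number $\beta_j(n(y))$ is the ratio $-inu_1/u_2$
for each member that does not vanish there. It is therefore measurable
on this set.

Define $B=\beta_j(n(y))$ on $Y_j\setminus Y_0$ and $B=s_j$ on
$Y_j\cap Y_0$. Every $u_\partial$ satisfies \eqref{BM} with this $B$. By
\eqref{limit} and Proposition~\ref{p1},
\[
 u=(D_B-z)^{-1}(f|_X).
\]
The limit does not depend on the subsequence, so the whole family
converges weakly.

Let us check that $Y_0$ is null. Since \eqref{bvp} is an isomorphism,
there is $v\in W$ with $(D-\bar z)v=0$ and $-inv_1-Bv_2=1_{Y_0}$. For
$u$ as above, the right-hand side of \eqref{green} vanishes, because
$u=0$ on $Y_0$ and both functions satisfy \eqref{BM} elsewhere. The
left-hand side is $\ip{f}{v}$. As $f$ is arbitrary, $v=0$, and so $Y_0$
is null. Thus $B=\beta_j(n(y))$ almost everywhere on $Y_j$.

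\medskip

\textbf{f.} Write $G_\eps(z)=(L_\eps(0)-z)^{-1}$ and
$G(z)=(L(0)-z)^{-1}$, and let $v=(f,0)$. Both $v$ and $G(z)v$ lie in the
first valley. Step~e therefore gives
\[
 \EE\ip{v}{G_\eps v}\to\ip{v}{Gv},\qquad
 \EE\ip{Gv}{G_\eps v}\to\|Gv\|^2 .
\]
Self-adjointness gives
$\operatorname{Im}\ip{v}{G_\eps v}=\operatorname{Im}z\,\|G_\eps v\|^2$,
and the same identity holds for $G$. Hence
$\EE\|G_\eps v\|^2\to\|Gv\|^2$, and so
\begin{equation}\label{strong}
 \EE\|G_\eps(z)v-G(z)v\|^2\to0 .
\end{equation}
In particular, nothing is scattered into the second valley in the limit.
Since $H_\eps$ is real and complex conjugation exchanges the valleys,
\eqref{strong} holds for all $v\in\cH$.

Now let $\|v\|\le1$. By \eqref{est2}, the Fourier transform of
$G_\eps(z)v$ has squared norm at most $C/r$ in $|q|>r$. On $|q|\le r$,
for small $\eps$, it is bounded together with its gradient, because the
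atoms occupy a bounded region. By the Arzel\`a--Ascoli theorem, for each
$\delta>0$ there is a nonrandom finite-rank projection $P$ such that
\[
 \|(1-P)G_\eps(\pm i)\|<\delta,\qquad \|(1-P)G(\pm i)\|<\delta
\]
for all small $\eps$ and all $\omega$. Taking adjoints, we obtain
$\|G_\eps-G\|\le\|(G_\eps-G)P\|+4\delta$. By \eqref{strong},
$\EE\|G_\eps(\pm i)-G(\pm i)\|\to0$. The Stone--Weierstrass theorem now
gives the assertion for $\alpha=0$ and every $g$.

\medskip

\textbf{g.} The operators $Q_\eps(\alpha)=L_\eps(\alpha)-L_\eps(0)$ are
uniformly bounded, and so is each of their $\alpha$-derivatives. Put
$Q=(\sigma\cdot A)\oplus(-\bar\sigma\cdot A)$, so that
$L(\alpha)=L(0)+\alpha Q$. Expanding the magnetic phases and using
\eqref{cone} and \eqref{sample}, we find that
\begin{equation}\label{Q}
 Q_\eps(\alpha)v\to\alpha Qv,\qquad v\in\cH_X,
\end{equation}
uniformly in $\alpha$ and $\omega$. This is checked first for
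$v\in C_0^\infty(X)$ and then extended by density. The operator $G(z)$
is compact with range in $\cH_X$. Therefore
$Q_\eps(\alpha)G_\eps(z)\to\alpha QG(z)$ in norm, uniformly in $\alpha$,
in probability. For large $|\operatorname{Im}z|$, the series
\[
 (L_\eps(\alpha)-z)^{-1}
 =G_\eps(z)\sum_{k\ge0}\bigl(-Q_\eps(\alpha)G_\eps(z)\bigr)^k
\]
converges uniformly, and we may pass to the limit term by term. A second
application of the Stone--Weierstrass theorem completes the proof.
\end{proof}

The proofs of Lemmas~\ref{l1} and~\ref{l2} use the same four facts. The
first two hold for the Hamiltonian $H$ of a flake or of a straight edge.
The hopping terms anticommute with $\Gamma$, so that
\begin{equation}\label{anti}
 \chi\Gamma H+H\Gamma\chi=2\chi\Gamma V+[H,\chi]\Gamma
\end{equation}
for any real function $\chi$ of the cell. Next, if $\psi$ vanishes on
the vacancies, then
\begin{equation}\label{point}
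 |(H_0-H)\psi(x)|^2\le C\sum_{|x'-x|\le1}|V(x')|\,|\psi(x')|^2 .
\end{equation}
Indeed, $V$ takes finitely many values and is nonzero at every atom on a
modified or broken bond.

For the other two facts, let $S_b$ be any unitary representation of
$\LL$, acting componentwise on two-component vectors. By the spectral
theorem, $S_b=e^{ib\cdot p}$, where $p$ takes values in $\R^2/\LL^*$.
Let $m_F$ be the spectral measure of a vector $F$. Suppose that
$h(p)\psi=g+F$ and $|\varphi(p)|\le2\min(1,\ell\rho(p))$. Then
\begin{equation}\label{mult}
 \|\varphi(p)\psi\|^2\le C\ell^2\|g\|^2
 +C\int_{1/\ell}^\infty m_F\{\rho\le r\}\,\frac{dr}{r^3}.
\end{equation}
To see this, write $\varphi\psi=\varphi h^{-1}(g+F)$, with
$\varphi h^{-1}$ set equal to zero at the Dirac points. By \eqref{cone},
\[
 \|\varphi(p)h(p)^{-1}\|^2\le C\min(\ell^2,\rho^{-2})
 =2C\int_{\max(\rho,1/\ell)}^\infty\frac{dr}{r^3},
\]
and \eqref{mult} follows. It applies to $\varphi(p)=e^{ib\cdot p}-1$
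with $b\in3\LL$ and $\ell\ge|b|$, since this function vanishes at the
Dirac points. Finally,
\begin{equation}\label{fejer}
 m_F\{\rho\le r\}\le Cr^2\sum_{|b|\le1/r}|\ip{F}{S_bF}|,
 \qquad 0<r\le1 .
\end{equation}
Indeed, choose a smooth function $k$ supported in the unit disk, with
$\widehat k\ge0$ everywhere and $\widehat k\ge1$ on the unit disk. By
Poisson summation, $v_0r^2\sum_bk(rb)e^{i(p\mp K)\cdot b}$ is
nonnegative, and it is at least $1$ for $|p\mp K|\le r$. Integration
against $m_F$ gives \eqref{fejer}.

\begin{proof}[Proof of Lemma~\ref{l1}]
Use \eqref{anti} with $\chi(a)=\varphi(\eps a)$, where $\varphi$ is
smooth, compactly supported, and equal to $s_j$ near $Y_j$. Then
$\chi\Gamma V=|V|$ and $\|[H_\eps,\chi]\|\le C\eps$. Hence
$\ip{\psi}{|V|\psi}\le C\eps M^2$, and \eqref{point} gives \eqref{est1}.

Let $F=(H_0-H_\eps)\psi$, and let $S_b$ be the lattice translations. The
support of $F$ has at most $C/r$ cells in any disk of radius $1/r\ge1$.
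By Schur's test, the sum in \eqref{fejer} is at most $Cr^{-1}\|F\|^2$.
Thus $m_F\{\rho\le r\}\le Cr\|F\|^2$ for all $r>0$. Since
$H_0\psi=H_\eps\psi+F$, inequality \eqref{mult} becomes
\begin{equation}\label{mult2}
 \|\varphi(p)\psi\|^2\le C(\eps^2\ell^2+\eps\ell)M^2 .
\end{equation}
Taking $\varphi=1_{\{\rho>\eps r\}}$ and $\ell=1/(\eps r)$ gives
\eqref{est2}.

To prove \eqref{est3}, let $b_1,\dots,b_6$ be the shortest nonzero
vectors of $\LL$ multiplied by $3\lceil\ell+R\rceil$. Let $a$ have depth
between $-R$ and $\ell$. One of the $b_k$ makes an angle of at most
$\pi/6$ with $-n(y(\eps a))$. For $\eps\le\eps_0(\ell)$, the cell
$a+b_k$ then has depth less than $-R$, and so $\psi(a+b_k)=0$. The
left-hand side of \eqref{est3} is therefore at most
$\sum_k\|(S_{b_k}-1)\psi\|^2$. By \eqref{mult2}, this is at most
$C\eps\ell M^2$ once $\eps\ell\le1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l2}]
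\textbf{a.} Let $U$ be a boundary layer with boundary value $u$, and put
$U_0=U-u1_{\{t>0\}}$. The main point is that
\begin{equation}\label{cesaro}
 \int_{t\le\ell}\EE|U_0|^2\,dt=o(\ell),\qquad\ell\to\infty .
\end{equation}
By \eqref{cone},
\begin{equation}\label{moments}
 \sum_be^{iK\cdot b}h_b^0=0,\qquad
 \sum_b(n\cdot b)e^{iK\cdot b}h_b^0=-i\sigma_n .
\end{equation}
Thus $\bH_0(u1_{\{t>0\}})$ has compact support and integral
$-i\sigma_nu$. Consequently, $F=\bH_0U_0$ is square integrable, is
supported in a bounded interval $J$ of values of $t$, and satisfies
$\int\EE F\,dt=0$. We claim that
\begin{equation}\label{littleo}
 m_F\{\rho\le r\}=o(r),\qquad r\to0 .
\end{equation}
The nonrandom functions and the functions of zero expectation form
orthogonal subspaces invariant under the $S_b$. We may therefore treat
$\EE F$ and $F-\EE F$ separately.

For any $F'$ supported in $J$, the product $\ip{F'}{S_bF'}$ vanishes
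unless $|n\cdot b|\le|J|$. There are $O(1/r)$ such $b$ with
$|b|\le1/r$. Hence \eqref{fejer} gives
$m_{F'}\{\rho\le r\}\le Cr\|F'\|^2$. Suppose in addition that $\EE F'=0$
and that $F'$ depends on finitely many marks. By independence, only
finitely many of the products are then nonzero, and
$m_{F'}\{\rho\le r\}=O(r^2)$. Such functions approximate $F-\EE F$ in
norm, and $m_{F'}\{\rho\le r\}^{1/2}$ is a seminorm of $F'$. This proves
\eqref{littleo} for $F-\EE F$.

Let $\phi$ be the Fourier transform of $\EE F$ in $t$. Then
$\phi\in H^1(\R)$ and $\phi(0)=0$. On nonrandom functions, $S_b$ is the
Fourier multiplier $e^{i(K+\xi n)\cdot b}$. Therefore
\[
 m_{\EE F}\{\rho\le r\}=\frac1{2\pi}\sum_{k\in\mathbb Z}
 \int_{\Xi_{k,r}}|\phi|^2\,d\xi,\qquad
 \Xi_{k,r}=\{\xi\in[k,k+1]:\rho(K+\xi n)\le r\}.
\]
Each $\Xi_{k,r}$ has measure at most $Cr$. The Dirac points lie in
$\frac13\LL^*$ and $n$ is irrational, so the line $K+\xi n$ meets a
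Dirac point only at $\xi=0$. Hence, for fixed $k$, the set $\Xi_{k,r}$
either becomes empty or shrinks to $0$ as $r\to0$. In both cases the
$k$th integral is $o(r)$. It is also at most
$Cr\sup_{[k,k+1]}|\phi|^2$, and these suprema are summable because
$\phi\in H^1$. Dominated convergence proves \eqref{littleo}.

Now let $\chi$ be a Lipschitz function equal to $1$ on $(-\infty,1]$ and
to $0$ on $[2,\infty)$. For large $N$, the function
$U_N=\chi(t/N)U_0$ is square integrable, and $\bH_0U_N=g_N+F$ with
\[
 \|g_N\|^2\le CN^{-2}\int_{t\le3N}\EE|U_0|^2\,dt\longrightarrow0
\]
by \eqref{layer}. Given $\ell\ge1$, choose $b\in3\LL$ with
$n\cdot b<-\ell-R$ and $|b|\le C\ell$. Then $S_bU_N=0$ for $t\le\ell$.
By \eqref{mult} and \eqref{littleo},
\[
 \int_{t\le\ell}\EE|U_0|^2\,dt
 \le\limsup_{N\to\infty}\|(S_b-1)U_N\|^2
 \le C\int_{1/(C\ell)}^\infty m_F\{\rho\le r\}\frac{dr}{r^3}=o(\ell).
\]
This is \eqref{cesaro}.

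\medskip

\textbf{b.} Put $\chi_\ell(t)=\min(1,\max(0,1-t/\ell))$. The commutator
\[
 [\chi_\ell,\bH]=\sum_b\bigl(\chi_\ell(t)-\chi_\ell(t+n\cdot b)\bigr)h_bS_b
\]
has coefficients of size $O(1/\ell)$ supported in $[-C,\ell+C]$. On
$[C,\ell-C]$, it equals $\ell^{-1}\sum_b(n\cdot b)h_b^0S_b$. Let $U'$ be
a locally square integrable function that vanishes for $t<-R$ and tends
to a constant $u'$ in the sense of \eqref{cesaro}. The Cauchy--Schwarz
inequality and \eqref{moments} give
\begin{equation}\label{flux}
 \ip{U}{[\chi_\ell,\bH]U'}\longrightarrow\ip{u}{-i\sigma_nu'}.
\end{equation}

First take $U'$ to be another boundary layer. The left-hand side of
\eqref{flux} then vanishes, so that $\ip{u}{\sigma_nu'}=0$. The
Hermitian form $\sigma_n$ has signature $(1,1)$. Hence the boundary
values form a subspace of dimension at most one, and
$\operatorname{Re}(nu_1\bar u_2)=0$ on it.

Next take $U'=\Gamma U$. Identity \eqref{anti} holds for $\bH$ and
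$\chi_\ell$, and its left-hand side has zero expectation value on $U$.
Thus \eqref{flux} gives
\[
 2\ip{U}{\Gamma VU}=\ip{u}{-i\sigma_n\sigma_3u}
 =2\operatorname{Im}(nu_1\bar u_2).
\]
By \eqref{bv} and \eqref{point},
\[
 |u|^2\le C\|\bH_0U\|^2\le C\ip{U}{|V|U}
 =Cs\operatorname{Im}(nu_1\bar u_2),
\]
with $C$ independent of $n$. If $u\ne0$, then $u_2\ne0$, the number
$\beta=-inu_1/u_2$ is real, and $1+\beta^2\le Cs\beta$. The bounds on
$s\beta$ follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l3}]
By approximation from above and below, we may assume that $\varphi$ is
Lipschitz. The function
$\varphi_\eps(x)=\varphi(y(\eps x),d(\eps x)/\eps)$ is then Lipschitz
uniformly in $\eps$, and its support meets $O(1/\eps)$ cells. Let
$\varrho_\delta\ge0$ be smooth and $\LL$-periodic, with mean $1$,
supported within distance $\delta$ of $\LL$. The sum in the lemma
differs by $O(\delta)$ from $\eps\int\varphi_\eps\varrho_\delta\,dx$. In
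the coordinates $\eps x=y+\eps tn(y)$, this integral is
\[
 \int_Y\int_\R\varphi(y,t)\,\varrho_\delta\bigl(y/\eps+tn(y)\bigr)
 \,dt\,dy+O_\delta(\eps).
\]
Expand $\varrho_\delta$ in its absolutely convergent Fourier series. The
constant term gives the asserted limit. For $k\in\LL^*\setminus\{0\}$,
the derivative of $k\cdot y$ along $Y$ is nonzero almost everywhere by
\eqref{irr}. The image of arc length under $y\mapsto k\cdot y$ is
therefore absolutely continuous, and the $k$th term tends to zero by the
Riemann--Lebesgue lemma. Finally, let $\delta\to0$.
\end{proof}

Every sequence $\eps\to0$ has a subsequence along which the resolvents
in Theorem~\ref{t2} converge almost surely, uniformly in $\alpha$. In
the remaining proofs we may therefore argue as if the convergence were
deterministic. In particular, spectral projections for bounded intervals
with endpoints outside $\Spec L(\alpha)$ converge in norm.

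We also use analytic perturbation theory \cite[Chap.~VII, \S3]{Ka2}.
Each summand of $L(\alpha)$ has an orthonormal basis of eigenvectors
that are analytic in $\alpha\in\R$, with analytic eigenvalue branches.
The slopes of the branches are bounded by $\|A\|_\infty$. Thus only
finitely many branches meet a given bounded interval while
$0\le\alpha\le1$.

\begin{proof}[Proof of Theorem~\ref{t3}]
By Theorem~\ref{t2}, the partition is admissible for small $\eps$. The
projections $P_l$ for $L_\eps$ converge in norm to those for $L$, which
commute with $\Pi_\pm$. So the commutators tend to zero, and the index
of inertia eventually equals the number of eigenvalues of the
corresponding summand of $L(\alpha_l)$ between $\gamma_l$ and
$\gamma_{l+1}$. Proposition~\ref{p1} gives (a).

For (b), exclude the following values of $E$: the values of the branches
at $\alpha=0,1$, their critical values on $[0,1]$, and the values at
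which two branches that are not identical meet on $[0,1]$. By
analyticity, this set is locally finite. Since $w\ne0$, some branch
crosses $E$ transversally at a point $\alpha_*\in(0,1)$, and every
branch through $(\alpha_*,E)$ is identical to it. Choose $\delta>0$ with
$E-\delta\notin\Spec L(\alpha_*)$. The number of eigenvalues of
$L(\alpha)$ in $(E-\delta,E)$ changes as $\alpha$ passes $\alpha_*$,
while $E-\delta$ stays outside the spectrum. Comparing two fixed values
of $\alpha$ on either side of $\alpha_*$, we see that the same is true
for $L_\eps(\alpha)$ if $\eps$ is small. Hence one of its eigenvalues
crosses $E$.
\end{proof}

The lattice Fermi sea contains of order $\eps^{-2}$ states. The next
lemma allows us to ignore all but finitely many of them.

\begin{lemma}\label{l4}
Let $\Lambda_0$ be self-adjoint with discrete spectrum. Let $q(\tau)$ be
a norm smooth family of bounded self-adjoint operators, zero for
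$\tau\le0$ and constant for $\tau\ge T$. Let $\cU$ be the propagator of
$\Lambda_0+q(\tau)$ from $0$ to $T$, and put
$\Lambda_1=\Lambda_0+q(T)$. If $J_0$ and $J_1$ are intervals, possibly
unbounded, at distance $\delta>0$, then
\[
 \|1_{J_1}(\Lambda_1)\,\cU\,1_{J_0}(\Lambda_0)\|\le C\delta^{-3},
\]
where $C$ depends only on upper bounds for
$\int\|q^{(k)}(\tau)\|\,d\tau$, $k=1,2,3$.
\end{lemma}

\begin{proof}
For $|s|<1$, the propagator of $\Lambda_0+q(\tau+s)$ from $-1$ to $T+1$
is
\[
 e^{-i(1+s)\Lambda_1}\,\cU\,e^{-i(1-s)\Lambda_0}.
\]
By Duhamel's formula, its third derivative in $s$ is a finite sum of
time-ordered integrals of products of unitary propagators and
derivatives of $q$. Its norm is therefore at most $C$.

By strong approximation, we may assume that the intervals are bounded.
Let $Z$ be the operator to be estimated, and put
$\operatorname{ad}Z=\Lambda_1Z-Z\Lambda_0$. We have just shown that
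$\|\operatorname{ad}^3Z\|\le C$. If $J_1$ lies to the right of $J_0$,
then
\[
 Z=\int_0^\infty e^{-s\Lambda_1}(\operatorname{ad}Z)e^{s\Lambda_0}\,ds,
\]
so that $\|Z\|\le\delta^{-1}\|\operatorname{ad}Z\|$. The other case is
the same with the signs reversed. Applying this three times proves the
lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4}]
\textbf{a.} For $\lambda\ge1$, the operator $L_\eps(\alpha)$ has at most
$C\lambda^4$ eigenvalues in $[-\lambda,\lambda]$. Indeed, a lattice
function $\psi$ in the corresponding spectral subspace has
$M\le C\lambda\|\psi\|$ in Lemma~\ref{l1}. By \eqref{est2}, at least
half of $\|\psi\|^2$ lies in $\{\rho\le\eps r\}$ if $r=C'\lambda^2$ with
$C'$ large. The dimension of the subspace is thus at most
\[
 2\operatorname{tr}\bigl(\varpi_\eps1_{\{\rho\le\eps r\}}\varpi_\eps\bigr)
 \le C\eps^{-2}(\eps r)^2 .
\]
By Theorem~\ref{t2}, the same bound holds for $L(\alpha)$.

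Lemma~\ref{l4} applies with $q(\tau)=Q_\eps(\alpha(\tau/T))$. Since
$\int\|q^{(k)}\|\,d\tau\le CT^{1-k}$, its constant is uniform in $\eps$,
and it is also uniform in $T\ge1$. Put
$Z_\eps=P^>_{\eps,1}\cU_\eps P^<_{\eps,0}$. Let $Z_\eps^\lambda$ be
obtained from it by restricting both spectral projections to
$(-\lambda,\lambda)$, where $\lambda\ge2|E|+1$. The difference
$Z_\eps-Z_\eps^\lambda$ is a sum of pieces in which the initial or the
final energy has absolute value in $[2^k\lambda,2^{k+1}\lambda)$. Such a
piece has rank at most $C(2^k\lambda)^4$ and norm at most
$C(2^k\lambda)^{-3}$. Summing over $k\ge0$ gives
\begin{equation}\label{tail}
 \|Z_\eps-Z_\eps^\lambda\|_{\HS}\le C/\lambda .
\end{equation}
The same bound holds for the corresponding operator $Z$ built from
$L(\alpha)$ and its propagator $\cU$, and for the operators that count
holes.

Theorem~\ref{t2} implies that $e^{-i\tau L_\eps(0)}\to e^{-i\tau L(0)}$
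strongly on $\cH_X$. Together with \eqref{Q} and the Dyson series, this
gives $\cU_\eps\to\cU$ strongly on $\cH_X$. If
$\pm\lambda\notin\Spec D_B$, then $Z_\eps^\lambda\to Z^\lambda$ in norm
with bounded rank. By \eqref{tail}, $Z_\eps\to Z$ in the
Hilbert--Schmidt norm. The same argument applies to holes. This proves
that $e_\eps^\pm$ and $h_\eps^\pm$ converge to the corresponding
quantities for the two summands of $L(\alpha)$.

\medskip

\textbf{b.} For projections $P'$ and $P$ with Hilbert--Schmidt
difference, the number
\[
 \operatorname{ind}(P',P)=\|(1-P)P'\|_{\HS}^2-\|P(1-P')\|_{\HS}^2
\]
is the index of the pair \cite{ASS}. It is an integer and is invariant
under norm continuous deformations with compact difference. For
$0\le r\le1$, let $\cU_r$ be the propagator of $D_B(r\alpha(\tau/T))$,
and put
\[
 P_{r,\gamma}=1_{(-\infty,\gamma)}(D_B(r)),\qquad
 P_r'=\cU_rP_{0,E}\,\cU_r^* .
\]
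By the argument for \eqref{tail}, the difference $P_r'-P_{r,\gamma}$ is
Hilbert--Schmidt. The projection $P_r'$ is norm continuous in $r$. So is
$P_{r,\gamma}$ as long as $\gamma\notin\Spec D_B(r)$, as one sees by
integrating the resolvent identity over the line
$\operatorname{Re}z=\gamma$.

Take an admissible partition with $\gamma_1=\gamma_{k+1}=E$. The index
of $(P'_r,P_{r,\gamma})$ is zero for $r=0$ and $\gamma=E$. It is
constant while $r$ moves along $[\alpha_{l-1},\alpha_l]$ with
$\gamma=\gamma_l$. It changes by
$m_l\operatorname{sign}(\gamma_l-\gamma_{l+1})$ when $\gamma_l$ is
replaced by $\gamma_{l+1}$. By \eqref{sfdef} and Proposition~\ref{p1},
\[
 e^+-h^+=\operatorname{ind}(P_1',P_{1,E})=w .
\]
Replacing $\mu$ by $\mu^{-1}$ gives $e^--h^-=-w$. This proves (a).

\medskip

\textbf{c.} Let $P(\alpha)$ be the projection onto the eigenvectors of
$L(\alpha)$ belonging to a maximal group of identical branches. It is
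analytic and has finite rank. It is the spectral projection of an
isolated eigenvalue for all but finitely many $\alpha\in[0,1]$. Remove
$\delta$-neighborhoods of the corresponding values of $\tau/T$, and let
$\cU(\tau)$ be the propagator up to time $\tau$.

On the remaining intervals, the operator
$\cU(\tau)^*P(\alpha(\tau/T))\,\cU(\tau)$ changes by $O_\delta(1/T)$,
by the adiabatic theorem for an isolated eigenvalue \cite{Ka1}. On the
removed intervals it changes by $O(\delta)$, because its derivative is
$\cU(\tau)^*(dP/d\tau)\,\cU(\tau)$. Hence $\cU P(0)\,\cU^*\to P(1)$ in
norm as $T\to\infty$. Since \eqref{tail} is uniform in $T\ge1$, the
first assertion of (b) follows.

\medskip

\textbf{d.} Let the flux be monotone. Suppose that a branch
$\lambda(\alpha)$ of $D_B(\alpha)$ vanishes at some real $\alpha$, and
let $u$ be its normalized eigenvector there. Write
$A=\nabla^\perp\zeta+\nabla\varphi$. Since $\varphi u$ belongs to the
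domain of $D_B$, we have $\ip{u}{(\sigma\cdot\nabla\varphi)u}=0$. By
\eqref{rellich},
\begin{equation}\label{cross}
 \lambda'(\alpha)=\ip{u}{(\sigma\cdot A)u}=2\int_Y\zeta B|u_2|^2 .
\end{equation}
The trace of $u$ is not zero. Otherwise, by \eqref{trace}, the extension
of $u$ by zero would solve the equation in a neighborhood of
$\overline X$. After a local gauge transformation, its components would
be holomorphic and antiholomorphic, and they would vanish on an open
set. This would force $u=0$.

Since $\zeta B$ has a fixed strict sign, \eqref{cross} shows that all
zeros of all branches are transversal and have the same direction. By
compactness, the same is true of the crossings of any sufficiently small
level $E$ for $|\alpha|\le1$. Each branch therefore crosses $E$ at most
once there. By \eqref{w}, exactly $|w|$ branches cross $E$ in each
valley for $0\le\alpha\le1$, upward in one valley and downward in the
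other. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t1}]
Take $E\notin\Spec D_B$. By Theorem~\ref{t4}(a), $e^+\ge w$ and
$e^-\ge-w$. Both numbers are nonnegative, so $N(T)\ge|w|$.

If all the $s_j$ are equal, then adding a large constant to $\zeta$
shows that the flux is monotone. Now let $X$ have one hole and
$s_1=-s_2$. If $\zeta$ takes different values on $Y_1$ and $Y_2$, then
subtracting their mean shows that the flux is monotone. In both cases
Theorem~\ref{t4}(b) applies. If the two values are equal, then $A$ is a
gradient and $w=0$. All the operators $L(\alpha)$ are then unitarily
equivalent, the branches are constant, and $N(T)\to0$.
\end{proof}

\section{Conclusions}

For the edges considered here, the Berry--Mondragon condition is a
consequence of the lattice model. The gap need not open slowly, and the
edge need not be clean. Intervalley scattering disappears at low energy
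because its phases average out along an irrational boundary. The value
of $B$ depends on the chemistry of the edge, but its sign is fixed by
the sublattice on which the on-site energy is raised.

This suggests what to control in an experiment. A rim resembling boron
nitride, a few atoms wide, fits Definition~\ref{def-edge}. If the two
sublattices play opposite roles at the inner and outer edges of a ring,
then slow switching near the Dirac point creates one pair per flux
quantum and per spin. The electron and the hole appear in opposite
valleys. If the sublattices play the same role at both edges, then slow
switching creates no pairs. The order of limits matters, since for a
fixed flake an extremely slow process may resolve small avoided
crossings between the valleys.

Several questions remain open. We obtain no rate of convergence and do
not treat interactions between electrons. Our hypotheses exclude bare
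edges, which generically lead to zigzag conditions, and straight pieces
in rational directions such as armchair, where the valleys can mix
\cite{AkB}. They also exclude edges on which only a fraction of the
atoms with broken bonds carry an on-site energy. It would be of physical
interest to know whether the lower bound $N\ge|w|$ persists in that
case.

\end{document}
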